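\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\der}[1]{\mathrm D(#1)}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\begin{center}
{\Large\bf A non-scattered compact space whose closed

subsets are homeomorphic to clopen ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

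\begin{abstract}
\noindent
A compact space is called a {\it CO space} when each of its closed subsets is homeomorphic to a clopen subset. Bonnet and Rubin asked whether it is consistent with ZFC that some CO space is not scattered. We prove that it is.

The example is zero-dimensional, hereditarily separable and of cardinality $\aleph_2$. We classify its closed subsets: they fall into countably many topological types, and all the nonempty perfect ones are homeomorphic. Dually, it is consistent that there is a non-superatomic Boolean algebra each of whose quotients is isomorphic to one of its direct factors.
\end{abstract}

\begin{footnotesize}
\noindent{\bf Keywords:} CO spaces, Scattered spaces, Minimally generated Boolean algebras, Efimov spaces, Forcing.

\noindent{\bf Mathematics Subject Classification:} Primary 54A35, 06E15. Secondary 03E35, 54D30, 54G12.
\end{footnotesize}

\tableofcontents

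\section{Introduction}

A closed subset of a successor ordinal is order isomorphic to an initial segment, so it is homeomorphic to a clopen subset. Compact Hausdorff spaces with this property are called {\it CO spaces}. Bekkali, Bonnet and Rubin \cite{BBR} classified the CO spaces among compact interval spaces. Bonnet and Rubin \cite{BR} extended the classification to continuous images of such spaces, and their first step was to prove that these CO spaces are scattered. A CO space of a different kind was constructed under $\diamondsuit$ by Bonnet and Shelah \cite{BS}. It has cardinality $\aleph_1$ and is again scattered.

We show that in a ccc extension of any model of GCH there is a CO space which is not scattered (Theorem~\ref{main}). This settles the consistency problem raised in \cite[Question~1.3(a)]{BR}. The space has cardinality $2^{\aleph_0}=\aleph_2$, so it is not the sum of a scattered space and a space of cardinality $\aleph_1$. It therefore also settles the consistency problem in \cite[Question~1.3(b)]{BR}. We do not claim that an example exists in ZFC.

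The closed subsets of our space can be listed. Up to homeomorphism there are only countably many, whereas the Cantor set has continuum many. Only one of them is nonempty and perfect. It is an Efimov space which embeds into each of its infinite closed subsets.

The construction is related to Fedorchuk's spaces without convergent sequences \cite{F1,F2}, and it uses his resolutions. We work with minimally generated algebras in the sense of Koppelberg \cite{Kop}; generic minimal extensions were studied by Koszmider \cite{Kos}. The idea of splitting a whole orbit in order to keep a homeomorphism is used by de la Vega and Kunen \cite{VK} and by de la Vega \cite{V}. Our main task, carried out in Section~\ref{sec-hom}, is to add a homeomorphism between two closed sets which are already non-metrizable.

\section{Notation and basic facts}

From now on spaces are compact, Hausdorff and zero-dimensional, and $B$ is the clopen algebra of $X$. We write $\der H$ for the set of non-isolated points of $H$. A set is {\it crowded} if it has no isolated points, and {\it perfect} if it is also closed. A point of $X$ is {\it soft} if it is a non-isolated $G_\delta$ point. A closed set is {\it firm} if none of its isolated points is soft in $X$. A continuous surjection is {\it irreducible} if every nonempty open set contains the whole preimage of a point.

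Given a subalgebra $A\subseteq B$, the {\it $A$-fibres} are the classes of points not separated by $A$. A union of fibres is {\it $A$-saturated}. A set $b$ {\it splits} $N$ if both {\it sides} $b$ and $X\setminus b$ meet $N$. The letter $M$ denotes a countable elementary submodel of a large $H(\theta)$ containing the relevant parameters, and an {\it $M$-fibre} is a $(B\cap M)$-fibre. Closed $G_\delta$ sets belonging to $M$ are unions of $M$-fibres.

All our forcings are ccc, and we keep the letter $M$ for the generic extension of $M$. In an extension, $X$ means the Stone space of the same algebra, and closed sets and maps are reinterpreted accordingly. Objects of the ground model are {\it old}, the others are {\it new}. Reinterpretation commutes with images, preimages, intersections, derivatives and closures of differences. It preserves softness, firmness and irreducibility. Old points are dense in every old closed set, and countable closed sets gain no points.

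Given a space $H$, put
$$K_0=H,\qquad K_1=\der H,\qquad K_{n+2}=K_{n+1}\cap\cl(K_n\setminus K_{n+1}).$$
The {\it strata} of $H$ are $S_n=K_n\setminus K_{n+1}$ and $S_\omega=\bigcap_nK_n$. Thus $\cl S_n=S_n\cup K_{n+2}$. This is the pattern of the Rieger--Nishimura ladder \cite{N}; compare also the invariants of Pierce \cite{P}. The {\it type} of $H$ is $\{n\le\omega:S_n\ne\emptyset\}$. It is either finite or equal to $\omega+1$. We call $H$ {\it rich} if $S_n$ is crowded for $1\le n\le\omega$. We call it {\it ample} if moreover it is nonempty and has either no isolated points or infinitely many.

For $1\le n<\omega$, a clopen subset of $H$ is {\it standard of index $n$} if it meets $S_n$ and misses $\cl S_{n-1}$. Its type is then $\{n\}\cup\{m:m+2\le n\}$. A clopen set meeting $S_\omega$ is {\it standard of index $\omega$}. For $n\ge1$, all small clopen neighborhoods of a point of $S_n$ are standard of index $n$.

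Let $L_0$ be a point. For $1\le n\le\omega$, let $L_n$ consist of a Cantor set and a null sequence of disjoint clopen copies of the spaces $L_m$ with $m+2\le n$, the copies of each $L_m$ accumulating at every point of the Cantor set. Then $X_0=L_\omega$ is metrizable, rich and of type $\omega+1$. For every type $I$ of an ample space we fix an ample clopen set $U_I\subseteq X_0$ of type $I$; a finite union of standard sets will do.

A {\it tower} for $X$ is a sequence $\langle b_i:i<\ell\rangle$ generating $B$ over a fixed countable subalgebra, with the following property. Let $B_J$ be generated by that subalgebra and $\{b_j:j\in J\}$. Then $b_i$ splits exactly one $B_i$-fibre $N_i$, and $N_i$ is $G_\delta$. We call $N_i$ a {\it node}. By compactness, $b_i\setminus C\in B_i$ whenever $N_i\subseteq C\in B_i$. So we can fix a countable {\it support} $J\subseteq i$ such that $B_J$ contains a neighborhood base of $N_i$ and the corresponding sets $b_i\setminus C$. If two nodes meet, the later one lies in one half of the earlier one. A tower remains a tower in generic extensions.

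\begin{lemma}\label{nodes}
Let $J\subseteq\ell$ be closed under supports. If $i\notin J$ then no member of $B_J$ splits $N_i$. Every $B_J$-fibre with more than one point equals $N_i$, where $i\notin J$ is least such that $b_i$ splits it.
\end{lemma}
\begin{proof}
Suppose $j\in J$ is least such that $b_j$ splits $N_i$. Then $j>i$, and $N_i$ lies in a $B_{J\cap j}$-fibre split by $b_j$. Since $J$ contains the support of $j$, we get $N_i\subseteq N_j$. This is impossible, because $b_i$ does not split $N_j$. In the second statement the fibre is contained in $N_i$, and the first statement gives equality.
\end{proof}

In particular, a new point of the Stone space of an old $B_J$ has exactly one preimage in $X$.

Given a family $\C$ of nonempty clopen sets, let $\acc\C$ be the set of all $x$ such that every neighborhood of $x$ contains a member of $\C$ missing $x$. Equivalently, every neighborhood contains two disjoint members. The set $\acc\C$ is closed. We shall maintain the following property of $X$.
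\begin{itemize}
\item[(L)] For every $\C$ the set $\acc\C$ is $G_\delta$, and it equals $\acc\C_0$ for some countable $\C_0\subseteq\C$.
\end{itemize}
Say that $\C\in M$ {\it approaches} an $M$-fibre $N$ if every neighborhood of $N$ contains a member of $\C\cap M$ disjoint from $N$.

\begin{lemma}\label{reflect}
The fibres approached by $\C$ are exactly those which meet $\acc\C$. Moreover, {\rm(L)} holds for $\C$ if and only if all these fibres are contained in $\acc(\C\cap M)$.
\end{lemma}
\begin{proof}
If $N$ meets $\acc\C$, every neighborhood of $N$ in $M$ contains two disjoint members of $\C\cap M$, and one of them misses $N$. Otherwise some $E\in B\cap M$ contains $N$ and misses $\acc\C$. Then $E$ is a finite union of members of $B\cap M$, none containing two disjoint members of $\C$. One of these contains $N$, so $N$ is not approached. Both conditions in the second statement now say that $\acc\C=\acc(\C\cap M)$ and that this set is a union of $M$-fibres.
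\end{proof}

\begin{remark}\label{rem}
(a) One-point fibres satisfy the above criterion trivially. So, by Lemma~\ref{nodes}, only nodes have to be checked.

(b) For a subalgebra $B^*\in M$, let $\C{\uparrow}B^*$ consist of the members of $B^*$ containing a member of $\C$. If $\C$ approaches $N$ and $N$ is also a $(B^*\cap M)$-fibre, then $\C{\uparrow}B^*$ approaches $N$, by compactness.

(c) Assume (L), and apply it to the clopen sets meeting a closed set $H$. It follows that $\der H$ is $G_\delta$, so $H$ has countably many isolated points, and that $H$ has a countable $\pi$-base. Thus $X$ is hereditarily separable. If $H\in M$, every neighborhood of a point $x\in\der H$ contains a member of $B\cap M$ which meets $H$ and misses $x$.
\end{remark}

\begin{lemma}\label{preserve}
Let $X$ have a tower and satisfy {\rm(L)}. Then $X$ satisfies {\rm(L)} after any finite support iteration of Cohen and random forcings.
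\end{lemma}
\begin{proof}
We regard Cohen forcing as a finite support iteration of finite forcings. By induction, it suffices to treat one random real and an iteration of limit length $\lambda$. Let $M$ contain a name for $\C$. Suppose $p$ forces that $\C$ approaches the node $N$, but that no member of $\C\cap M$ lies in $O\setminus N$, where $O\in B$ meets $N$.

For random forcing, choose $q\in M$ with $\mu(p\wedge q)>\mu(q)/2$. Let $\C^*\in M$ consist of all $C\in B$ such that
$$\mu\bigl(q\wedge\|C\text{ contains a member of }\C\|\bigr)>\mu(q)/2.$$
Taking finite unions, we see that $\C^*$ approaches $N$. By (L), some $C\in\C^*\cap M$ lies in $O\setminus N$. An extension of $p$ forces that $C$ contains a member of $\C$, which can be taken in $M$. This is a contradiction.

In the limit case $\C\cap M$ is added by stage $\sup(M\cap\lambda)$, so we may take $p$ from a stage $\eta\in M\cap\lambda$. Pass to an extension at stage $\eta$ through $p$. Let $\C^*\in M$ consist of the sets forced into $\C$ by some condition of the remaining forcing. It approaches $N$, so some member of $\C^*\cap M$ lies in $O\setminus N$. This is again a contradiction.
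\end{proof}

Let $\E$ be an indexed family of homeomorphisms, each from a clopen subset of $X$ onto a firm closed subset. The members of $\E$ and their inverses are {\it letters}. A {\it word} is a reduced word in these letters, acting by composition. Its {\it first} letter is the rightmost one. The words fixing a point form a subgroup of the free group, the {\it stabilizer} of the point. A {\it system} consists of $X$, a tower and such a family $\E$, satisfying:
\begin{itemize}
\item[(S1)] All nodes are crowded.
\item[(S2)] $X$ has property (L).
\item[(S3)] For each word $w\ne1$, the set $\Fix w$ of its fixed points is countable, and all but finitely many of them are soft. Stabilizers of soft points are cyclic.
\end{itemize}
By firmness and Remark~\ref{rem}(c), letters map soft points to soft points. A letter belonging to $M$ induces a partial homeomorphism of the Stone space of $B\cap M$, and the derivatives of its domain and range are unions of $M$-fibres. A system is {\it small} if $|B|,|\E|\le\aleph_1$.

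An {\it extension} is a system on a space $Y$, in a generic extension, whose tower end-extends the given one and whose letters include lifts of the old ones. Here $\rho\colon Y\to X$ is the projection, and the lift of $a$ maps $\rho^{-1}[\dom a]$ onto $\rho^{-1}[\ran a]$. We identify $b\in B$ with $\rho^{-1}[b]$, and call $x$ {\it altered} if $|\rho^{-1}(x)|>1$. We require:
\begin{itemize}
\item[(E1)] Only soft points are altered.
\item[(E2)] For each old firm $H$, the map $\rho^{-1}[H]\to H$ is irreducible.
\item[(E3)] If an old word $w\ne1$ fixes an altered point $x$, then it fixes only finitely many points above $x$. These are soft, and their stabilizers are proper subgroups of that of $x$.
\end{itemize}
By (E1) and (E2), preimages of old firm sets are firm, and preimages of old perfect sets are perfect. If $H$ is old, firm and rich, then $\rho^{-1}[H]$ is rich and its strata are the preimages of those of $H$. To see this, apply (E2) to the sets $\cl S_n$.

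\section{Splitting points of countable character}

This section provides the step which removes soft points.

\begin{theorem}\label{split}
Assume CH. After adding $\aleph_1$ Cohen reals, a given small system has a small extension, without new letters, such that:
\begin{enumerate}
\item[\rm(a)] If $\C\subseteq B$ is old and $y\in\acc\C$ is an old soft point with trivial stabilizer, then $\rho^{-1}(y)$ is a Cantor set contained in $\acc\C$, as computed in $Y$.
\item[\rm(b)] If a cyclically reduced word $w\ne1$ has a soft fixed point, then some fixed point of $w$ is altered.
\end{enumerate}
\end{theorem}

We first describe the extension. Consider the orbit of an old soft point as a graph, with an edge from $x$ to $a(x)$ for each $a\in\E$. By (S3), it is a tree or has exactly one cycle. Call it {\it ready} if it is a tree, or if some point $z_0$ of its cycle is isolated in $\Fix g$, where $g$ is the word read around the cycle from $z_0$. Let
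$$\Sigma=\{\sigma\in3^{\mathbb Z}:\sigma(k)\ne\sigma(k+1)\text{ for all }k\}.$$
This is a Cantor set on which the shift has no fixed point. For each $y$ in a ready orbit we define a continuous map $\varphi_y\colon X\setminus\{y\}\to\Sigma$. It will be constant on the fibres of an old algebra $A_y=B\cap M_y$, where $y\in M_y$.

We begin with a cycle $z_0,\dots,z_{r-1}$, where $z_{j+1}=a_j(z_j)$ and indices are extended periodically to $\mathbb Z$. Use one model, containing the cycle and its letters, for all its points. Let $Q$ be the Stone space of the corresponding algebra. By elementarity and compactness, the fixed points in $Q$ of a word in the $a_j$ are the images of its fixed points in $X$. Restrict $a_0$ to a clopen neighborhood of $z_0$ in $Q$ containing no other fixed point of $g$.

Let $\Omega$ be the quotient of $\bigcup_{j\in\mathbb Z}\{j\}\times(Q\setminus\{z_j\})$ by the identifications $(j,q)\sim(j+1,a_j(q))$. The formula $\tau[j,q]=[j+r,q]$ defines a bijection of $\Omega$ without fixed points. Let $\Omega_m$ be the image of the levels $|j|\le m$, with the $m$-th basic clopen neighborhood of $z_j$ removed from level $j$. This is a compact metrizable zero-dimensional space, in whose square the graph of $\tau$ is closed. A continuous coloring with three colors is {\it proper} if $\xi$ and $\tau\xi$ never receive the same color.

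A proper coloring of a closed subset of $\Omega_m$ extends to $\Omega_m$. Indeed, cover $\Omega_m$ by finitely many closed sets $I$ with $I\cap\tau I=\emptyset$, and color them one at a time. For each color, the points of $I$ at which it is unavailable form a closed set. These three sets have empty intersection, so an available color can be chosen continuously.

Force with the countable set of proper colorings of the spaces $\Omega_m$, and let $f$ be the generic coloring of $\Omega$. For $0\le j<r$ put
$$\varphi_{z_j}(x)=\langle f[j+kr,q]:k\in\mathbb Z\rangle,$$
where $q$ is the image of $x$ in $Q$. Near $z_j$ we have $\varphi_{z_{j+1}}\circ a_j=\varphi_{z_j}$, except that for $j=r-1$ the two sides differ by the shift.

In an orbit which is a tree, choose a root. Every point $y$ which is neither a root nor on a cycle has a neighbor $y^-$ closer to the root or cycle, say $y=a(y^-)$. Let $a,A_{y^-}\in M_y$, and fix a base $X=C_0\supseteq C_1\supseteq\cdots$ at $y$ in $A_y$. On $C_k\setminus C_{k+1}$ consider the functions with finitely many values, taken from a fixed countable dense subset of $\Sigma$, whose level sets belong to $A_y$ and which are within $2^{-k}$ of $\varphi_{y^-}\circ a^{-1}$ on $\ran a$. Such functions exist, and there are countably many. A new Cohen real chooses one for each $k$, and their union is $\varphi_y$. At a root we do the same without the requirement involving $a$. Altogether this is a finite support iteration of at most $\aleph_1$ countable forcings, so $\aleph_1$ Cohen reals suffice.

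Let $Y$ be the resolution of $X$ by these maps. That is, each $y$ in a ready orbit is replaced by $\{y\}\times\Sigma$, and we adjoin to $B$ the sets
$$(\{y\}\times O)\cup\rho^{-1}\bigl[\varphi_y^{-1}[O]\bigr]\qquad(O\subseteq\Sigma\text{ clopen}).$$
Splitting each copy of $\Sigma$ along a binary tree of clopen sets continues the tower, with crowded nodes. A letter acts on the copies of $\Sigma$ as the identity, except along one edge of each cycle, where it acts as the shift. The choice of the maps $\varphi_y$ makes these lifts homeomorphisms.

\begin{lemma}\label{hit}
Let $y$ lie in a ready orbit, and let $\langle F_n\rangle$ be an old sequence of closed sets converging to $y$ and missing $y$. Assume either that the stabilizer of $y$ is trivial, or that $F_n=\{x_n\}$, where no $x_n$ is a soft point fixed by a nontrivial element of that stabilizer. Then every nonempty clopen $O\subseteq\Sigma$ contains $\varphi_y[F_n]$ for infinitely many $n$.
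\end{lemma}
\begin{proof}
If $y=a(y^-)$, let $F_n^-$ be the preimage under $a$ of the $A_y$-saturation of $F_n$. These sets, possibly empty, converge to $y^-$ and miss it. Suppose $\varphi_{y^-}[F_n^-]\subseteq O$ and $n$ is large. Then the functions on the finitely many sets $C_k\setminus C_{k+1}$ meeting $F_n$ can be chosen to map $F_n$ into $O$. So, by genericity, the conclusion for $\langle F_n^-\rangle$ implies the conclusion for $\langle F_n\rangle$. At a root the conclusion holds by genericity alone.

It remains to consider points $x_n$ pulled back in this way to a vertex $z_j$ of a cycle. Each resulting set is empty or has a single image $q_n\in Q$. Let $g_j$ be the word of the cycle at $z_j$, and fix $l\ge1$. For large $n$, the point $q_n$ is not fixed by $g_j^l$. Otherwise, by (S3), it would be the image of a soft fixed point. That point and its images along the path to $y$ have one-point fibres in the algebras used. Hence $x_n$ would be the last of these images, contrary to the assumption.

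Thus, given $k$ and $m$, for large $n$ the points $\tau^l[j,q_n]$ with $|l|\le k+1$ are distinct and outside $\Omega_m$. A proper coloring of $\Omega_m$ can then be extended by any proper pattern on those with $|l|\le k$. Genericity of $f$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Statement (a) follows from Lemma~\ref{hit}. In (b), the soft points form a nonempty open subset of the countable compact set $\Fix w$. One of them is isolated in $\Fix w$. It lies on the cycle of its orbit, and this orbit is ready.

Condition (E1) is clear. A word $w\ne1$ fixing an altered point acts above it as a nonzero power of the shift. This gives (E3) and (S3). For (E2), let $H$ be old and firm, and let $y\in H$ be altered. A countable set of soft points has empty interior in $H$. So some old sequence of points of $H$ satisfies the assumptions of Lemma~\ref{hit}, and every open set meeting $\rho^{-1}(y)$ contains the preimage of one of them. Condition (S1) follows.

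To prove (L), let $\C\in M$ approach the $M$-fibre $N$ of $x\in Y$, where $|N|>1$, and put $y=\rho(x)$. Then $y$ is not an altered point belonging to $M$, so $N$ is the preimage of the $M$-fibre of $y$. By Lemma~\ref{preserve} and Remark~\ref{rem}(b),
$$y\in H:=\acc(\C{\uparrow}B)=\acc\bigl((\C{\uparrow}B)\cap M\bigr).$$
If $y$ is not altered, this gives $x\in\acc(\C\cap M)$.

Otherwise $y$ is old and $y\notin M$. Since $H$ is a $G_\delta$ set in $M$, it depends only on the Cohen coordinates in $M$. So a condition $p\in M$ in the generic filter forces $y\in H$. The set $S$ of old points forced into $H$ by $p$ belongs to $M$. By hereditary separability, some old sequence $\langle x_n\rangle$ in $S\cap M$ converges to $y$. If a word $w\ne1$ fixed both $y$ and a soft $x_n$, then (S3) would give $w\in M$ and $y\in M$. So Lemma~\ref{hit} applies. Every neighborhood of $x$ contains some $\rho^{-1}(x_n)$, hence the preimage of a neighborhood of $x_n$ missing $y$, hence a member of $\C\cap M$ missing $x$.
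\end{proof}

\section{Adding a homeomorphism}\label{sec-hom}

We now come to the step which makes a given closed set homeomorphic to a clopen one.

\begin{theorem}\label{embed}
Assume CH. In a small system, let $U$ be clopen and let $G$ be closed and firm. Assume that $U$ and $G$ are ample and have the same type. After adding a random real and then $\aleph_1$ Cohen reals, the system has a small extension with one new map $t$, which takes $\rho^{-1}[U]$ onto $\rho^{-1}[G]$.
\end{theorem}

We shall add a generic homeomorphism between metrizable quotients of $U$ and $G$. It matches every old non-isolated point of a quotient with a new point, whose fibre is trivial. We then insert copies of the old fibres at these new points and along their orbits.

Fix a model $M_0$ containing the system, $U$ and $G$. Let $A=B\cap M_0$, let $\pi\colon X\to Q$ be the dual map, and put $\bar U=\pi[U]$ and $\bar G=\pi[G]$. By Remark~\ref{rem}(c), the map $\pi$ is irreducible on closed sets from $M_0$, and the strata of $U$ and $G$ of positive index are $A$-saturated. Hence $\bar U$ and $\bar G$ are ample, their strata are the images of those of $U$ and $G$, and isolated points correspond bijectively. For each word $w$ in $\E\cup\{t\}$, fix a model $M_w$ containing $M_0$ and the old letters of $w$. Put $A_w=B\cap M_w$.

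The random real controls fixed points coming from isolated points. Its role is similar to that of the side conditions used to force cofinitary groups \cite{Z}.

\begin{lemma}\label{graph}
After adding a random real there is a relation $R$ between the isolated points of $U$ and those of $G$ such that:
\begin{enumerate}
\item[\rm(a)] Each isolated point of $\bar U$ or $\bar G$ has infinitely many $R$-neighbors in every clopen subset of the other space which has infinitely many isolated points.
\item[\rm(b)] If $t$ is interpreted as $R$, each cyclically reduced word involving $t$ labels only finitely many closed paths.
\end{enumerate}
\end{lemma}
\begin{proof}
List, with infinite repetition, the pairs $(u_j,Z_j)$ of a point and a clopen set as in (a). Put $I_j=\{u_i:i\le j\}\cup\bigcup_{i<j}T_i$, and choose a set $T_j$ of $2^j|I_j|$ isolated points of $Z_j$, disjoint from $I_j$. Join $u_j$ to a uniformly random $v_j\in T_j$. This gives (a).

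Consider a closed path with word $w$ whose latest $R$-edge is the $j$-th. Follow it from $v_j$, away from that edge, up to the next $R$-edge. This applies to $v_j$ one of finitely many old words $u$ determined by $w$. Either $u(v_j)\in I_j$, or $u(v_j)=v_j$, in which case $u\ne1$ because the path is reduced. Since $v_j$ is not soft, (S3) leaves at most $c|I_j|$ possibilities for $v_j$, where $c$ depends only on $w$. The Borel--Cantelli lemma gives (b).
\end{proof}

By Lemma~\ref{preserve} we still have a system. For the rest of the section, the ground model $V$ is this random extension.

Let $\mathbb P$ consist of the finite sets of pairs $(W,W^*)$, called {\it cells}, whose first entries partition $\bar U$ and whose second entries partition $\bar G$. Each cell must consist either of two $R$-related singletons or of two standard sets of the same index. The order is refinement. The poset $\mathbb P$ is countable, and below a condition it is the product of the corresponding posets for the cells.

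\begin{lemma}\label{generic}
The poset $\mathbb P$ adds a homeomorphism $e\colon\bar U\to\bar G$. Let $(W,W^*)$ be a cell of the generic filter, and let $Z\subseteq W\times W^*$ be a closed set coded in $V[e{\restriction}(\bar U\setminus W)]$. Then there is no non-isolated $p$ such that $(p,e(p))\in Z$ and both sections of $Z$ through this pair are singletons.
\end{lemma}
\begin{proof}
Consider $(\bar U,\bar G)$ or a cell, and a compact set $Z_0$ of pairs of non-isolated points. Assume that each non-isolated point on either side has a partner on the other side, in the stratum of the same index, with which it forms a pair outside $Z_0$. We claim that there is a partition into arbitrarily small cells whose products miss $Z_0$.

Choose finitely many small rectangles missing $Z_0$, with standard sides of equal index, whose sides cover the non-isolated points. The strata are crowded, so we can mark distinct points in the top strata of the sides. Shrink the sides to disjoint clopen sets with the same unions, keeping the marked points. Finitely many isolated points may be left over. In that case some cell has index at least $2$. By Lemma~\ref{graph}(a) we can match the leftover points with distinct points removed from that cell. This proves the claim. With $Z_0=\emptyset$ it shows that $e$ is a homeomorphism.

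Now work in $V[e{\restriction}(\bar U\setminus W)]$, over which $e{\restriction}W$ is generic, and fix $1\le n\le\omega$. From $Z\cap(S_n\times S_n)$ remove every pair one of whose coordinates lies in the $S_n$-interior of a section. The remaining set is $\sigma$-compact and has nowhere dense sections. By the claim, the graph of $e$ avoids it. A pair through which both sections are singletons is not removed, since $S_n$ is crowded. As $e$ preserves strata, the lemma follows.
\end{proof}

In particular, a non-isolated $p$ and $e(p)$ are never both old. Add $\aleph_1$ further Cohen reals, and work in the resulting model.

We put a graph on $X$. There is an $a$-edge from $x$ to $a(x)$ for $a\in\E$ and non-isolated $x\in\dom a$. There is a $t$-edge from $x\in\der U$ to $y\in\der G$ whenever $e(\pi x)=\pi y$; it {\it lies over} $\pi x$. A $t$-edge is {\it regular} if $\pi x$ and $\pi y$ are both new. Otherwise it is {\it collapsing}, and its {\it head} is the end whose image in $Q$ is new. A path is {\it reduced} if its word is. {\it Components} are taken after deleting the collapsing edges.

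\begin{lemma}\label{trees}
\begin{enumerate}
\item[\rm(a)] A component containing a new point is a tree of new points.
\item[\rm(b)] In each component there is at most one pair $(y,c)$, where $c=t^{\pm1}$, such that a collapsing edge leads to its head $y$ by the letter $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Old letters preserve oldness, and both ends of a regular edge are new. A cycle without $t$-edges consists of old points, by (S3). Suppose a simple cycle in a component contains a regular edge. Its $t$-edges lie over distinct points, so we can choose a cell $W$ over which exactly one of them lies. Composing the closed relations along the rest of the cycle and projecting to $Q$ gives a set $Z$ contradicting Lemma~\ref{generic}. This proves (a).

Two different pairs $(y,c)$ and $(y',c')$ come from edges over different points. Join $y$ to $y'$ within the component. Choose a cell $W$ containing the point under the edge of $y$, but no point under the other $t$-edges involved. Then $y'$ belongs to $V[e{\restriction}(\bar U\setminus W)]$. Each step of the path determines the next point, so $y$ belongs to this model too. Lemma~\ref{generic}, with $Z$ a singleton, gives a contradiction.
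\end{proof}

Call $y$ {\it sourced} if its component contains a head. There is then a unique old point $p_y\in Q$ and a unique word $w_y$ leading from
$$P(y):=\pi^{-1}(p_y)$$
to $y$, by a collapsing edge followed by a reduced path in the component. The old object $(w_y,p_y)$ is the {\it name} of $y$. Old points are not sourced, and serve as their own names. We record the following consequence of Lemma~\ref{trees}.
\begin{itemize}
\item[$(\dagger)$] Suppose a reduced path with word $w$ begins by crossing a collapsing edge towards its head. Then it crosses all its collapsing edges in this direction. Its endpoint $y$ is sourced, and $w_y$ has the same last letter as $w$. If $v$ contains all the old letters of $w$, then $y$ has a new image in the Stone space of $A_v$, so its $A_v$-fibre is $\{y\}$.
\end{itemize}
Indeed, a reduced path cannot return to the head through which it entered a tree. After the last $t$-edge the image in $Q$ is new, and the remaining letters act on the Stone space of $A_v$ by old maps. Note that sourced points are therefore soft.

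Let $Y$ be the set of finite or infinite sequences $x=(x_0,x_1,\dots)$ in $X$ such that $x_k$ has a successor exactly when it is sourced, and then $x_{k+1}\in P(x_k)$. Put $\rho(x)=x_0$. Old letters act on the entry $x_0$. For $x_0\in U$ define
$$t(x)=\begin{cases}
(y,x_0,x_1,\dots)&\text{if $x_0\in\der U$ and $\pi x_0$ is old},\\
(x_1,x_2,\dots)&\text{if $x_0\in\der U$ and $e(\pi x_0)$ is old},\\
(y,x_1,x_2,\dots)&\text{otherwise},
\end{cases}$$
where $y$ is the unique point of $G$ over $e(\pi x_0)$. This is a bijection of $\rho^{-1}[U]$ onto $\rho^{-1}[G]$.

A {\it stem} is a proper initial segment $s=(y_0,\dots,y_k)$ of a member of $Y$. Put $P(s)=P(y_k)$ and $w_s=w_{y_0}\cdots w_{y_k}$, with $P(\emptyset)=X$ and $w_\emptyset=1$. The word $w_s$ is reduced; let $\|s\|$ be its length. For $Z\subseteq P(s)$ put
$$[s,Z]=\{s\cat x:\rho(x)\in Z\}=w_s\bigl[\rho^{-1}[Z]\bigr].$$
If a letter $c$ is defined above $y_0$, it takes $s\cat x$ to $s'\cat x$, where $w_{s'}$ is the reduced form of $cw_s$. In particular, a nonempty stem has a predecessor $s^-$ with $w_s=aw_{s^-}$, where $a$ is the last letter of $w_s$.

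We now define the topology of $Y$. An {\it index} is a pair $\nu=(s,i)$ with $i\notin M_0$ and $N_i\subseteq P(s)$. Put $N_\nu=[s,N_i]$ and $\nu^-=(s^-,i)$. Well-order the indices first by $\|s\|$, then by $i$, then arbitrarily. Independently of this order, number them by distinct countable ordinals $\delta(\nu)$, and let $c_\nu$ be the $\delta(\nu)$-th Cohen real. These choices are made in $V[e]$. Fix also an old enumeration of $B$ in type $\omega_1$.

We construct sets $b_\nu\subseteq Y$, starting with $b_{(\emptyset,i)}=b_i$. Let $B_{n,i}$ be generated by $A$ and the sets $b_{(s,j)}$ with $(\|s\|,j)<(n,i)$. For $\nu=(s,i)$ and $n=\|s\|$ we require:
\begin{enumerate}
\item[(i)] $N_\nu$ is a countable intersection of members of $B_{n,i}$, and no earlier set splits it. Also $b_\nu\cap N_\nu=[s,N_i\cap b_i]$, and $b_\nu\setminus C\in B_{n,i}$ whenever $N_\nu\subseteq C\in B_{n,i}$.
\item[(ii)] If $w_s=aw_{s^-}$ then $b_\nu\cap\ran a=a[b_{\nu^-}]$.
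\end{enumerate}
For $s=\emptyset$, condition (i) holds by Lemma~\ref{nodes}.

As long as (i) holds, every ultrafilter of the algebra constructed so far is realized in $Y$, so compactness arguments are available. At successor steps this is clear. At limit steps, note that by induction each fibre is a singleton or has the form $[s,Z]$ with $Z$ closed. A decreasing family of such sets has nonempty intersection: use compactness of $X$ if the stems are bounded, and the union of the stems otherwise.

\begin{claim}\label{trace}
Suppose the construction has been done below $(n+1,i)$. For each letter $c$ and each $E\in B_{n,i}$, the set $c[E]$ is the trace on $\ran c$ of a member of $B_{n+1,i}$.
\end{claim}
\begin{proof}
This is clear for $E\in A$, and for $E\in B$ if $c$ is old. For the other generators $b_\mu$ use induction. If $N_\mu\subseteq\dom c$, then $c[N_\mu]=N_{\mu'}$, where one of $\mu,\mu'$ is the predecessor of the other. By (ii), $c[b_\mu]=b_{\mu'}\cap\ran c$. Otherwise $N_\mu$ misses $\dom c$, or it is an old node meeting $G$ in one isolated point. Then, by compactness, $b_\mu$ agrees on $\dom c$ with a member of the earlier algebra.
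\end{proof}

Let $\nu=(s,i)$ with $w_s=aw_{s^-}$ and $n=\|s\|$. The set $N_\nu=a[N_{\nu^-}]$ lies above the derivative of the range of $a$ in $X$, which is $G_\delta$. By Claim~\ref{trace}, $N_\nu$ is the intersection of a sequence $Y=C_0\supseteq C_1\supseteq\cdots$ from $B_{n,i}$. If $b_\mu$ were the first earlier set splitting $N_\nu$, we would have $N_\nu\subseteq N_\mu$. Then $\mu=(s',j)$, where either $s'$ is a proper initial segment of $s$, or $s'=s$ and $j<i$. In both cases $N_\nu$ lies in one half of $N_\mu$, a contradiction.

By compactness, some member of $B_{n-1,i}$ containing $N_{\nu^-}$ is mapped by $a$ into $C_{k+1}$. So (i) and Claim~\ref{trace} give $D_k\in B_{n,i}$ with
$$(\ddagger)\qquad D_k\subseteq C_k\setminus C_{k+1},\qquad D_k\cap\ran a=a[b_{\nu^-}]\cap(C_k\setminus C_{k+1}).$$
Choose a countable subalgebra $A_\nu\subseteq B_{n,i}$ containing such sets $C_k$ and $D_k$, the algebra $A_{w_s}$, and the first $\delta(\nu)$ members of $B$. For each $k$, let $c_\nu(k)$ select one of the sets $D_k\in A_\nu$ satisfying $(\ddagger)$. Then $b_\nu=[s,N_i\cap b_i]\cup\bigcup_kD_k$ satisfies (i) and (ii).

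We make the auxiliary choices canonically. By the ccc, $A_\nu$ can be enumerated by a sequence of Boolean terms lying in $V[e]$. Take the first such sequence in a fixed well-order from $V[e]$, and derive from it the sets $C_k$ and the lists of admissible sets $D_k$. Thus $b_\nu$ is definable from parameters in $V[e]$ and $\langle c_\mu:\mu\le\nu\rangle$. Call a set {\it independent of $c_\nu$} if it is definable from parameters in $V[e][c_\mu:\mu\ne\nu]$. By homogeneity of Cohen forcing, $c_\nu$ meets every dense set of conditions which is independent of it.

The algebra $B^+$ so obtained separates the points of $Y$, because distinct sequences first differ in some $P(s)$. So $Y$ is its Stone space, and the sets $b_\nu$ with nonempty stems continue the tower. By Claim~\ref{trace}, all letters act by homeomorphisms.

For $\nu$ and $a$ as above and a closed $F\subseteq Y$, define a set $F^\nu$ as follows. It consists of $a^{-1}[F]$ and of the points $a^{-1}(d)$, where $d$ belongs to the $A_\nu$-saturation of $F$ and lies above an isolated point of the range of $a$ in $X$.

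\begin{lemma}\label{step}
Let $\nu_0=(s,i_0)$ with $w_s=aw_{s^-}$, and let $x=s\cat z$, where $z\in N_{i_0}$ is old. Let $\F$ be a set of pairs $(F,F^-)$ of closed subsets of $Y$ with $F\cap N_{\nu_0}=\emptyset$. Assume:
\begin{enumerate}
\item[\rm(a)] For all neighborhoods $E$ of $N_{\nu_0}$ and $O$ of $a^{-1}(x)$, some pair in $\F$ satisfies $F\subseteq E$ and $F^-\subseteq O$.
\item[\rm(b)] Whenever $\nu=(s,i)$ and $x\in N_\nu\subseteq N_{\nu_0}$, the set $\F$ is independent of $c_\nu$, and $F^\nu\subseteq F^-$ for all its pairs.
\end{enumerate}
Then every neighborhood of $x$ contains $F$ for some $(F,F^-)\in\F$.
\end{lemma}
\begin{proof}
Let $O$ range over the finite intersections of sides of the sets $b_{\nu^-}$ containing $a^{-1}(x)$, with $\nu$ as in (b). We prove, by induction along the tower, that for every such $O$ and every clopen $E\ni x$ some pair satisfies $F\subseteq E$ and $F^-\subseteq O$. For $E$ generated before $\nu_0$ this is (a). Afterwards the neighborhood base of $x$ changes only at the indices $\nu$ in (b).

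Fix such a $\nu$, say with $x\in b_\nu$, and an earlier set $E\ni x$. Consider the pairs with $F\subseteq E$ and $F^-\subseteq O\cap b_{\nu^-}$. They form a set independent of $c_\nu$. By induction, for every $k$ one of them has $F\subseteq C_k$, and this $F$ misses some $C_m$.

No $A_\nu$-fibre meets both $F$ and $\ran a\setminus a[b_{\nu^-}]$. For points above the derivative of the range, this holds because that derivative is $A_\nu$-saturated and $A_\nu$ contains sets satisfying $(\ddagger)$. For the other points it holds because $F^\nu\subseteq b_{\nu^-}$. Hence $D_k,\dots,D_{m-1}$ can be chosen to cover $F$. By genericity of $c_\nu$, one of our pairs has $F\subseteq E\cap b_\nu$. The case $x\notin b_\nu$ is symmetric.
\end{proof}

Let $y$ be sourced, and let $W\subseteq\bar U$ be a clopen neighborhood of the point under the first edge of its path. A {\it $W$-companion} of $y$ is either an old point, or a sourced point $y'$ such that $w_{y'}$ has the same first letter as $w_y$ and a different last letter, and the first edge is the only $t$-edge of the path of $y'$ lying over $W$.

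\begin{lemma}\label{companion}
Let $S$ be an old set of names, not containing that of $y$. Assume that for all sufficiently small $W$, the point $y$ is in the closure of the set of its $W$-companions named in $S$. If $z\in P(y)$ is old, then every neighborhood of $(y,z)\in Y$ contains $\rho^{-1}(y')$ for some $y'$ named in $S$.
\end{lemma}
\begin{proof}
We may assume $|P(y)|>1$. Write $p=p_y$, $w_y=a_l\cdots a_1$ and $w_j=a_j\cdots a_1$. Let $y_1,\dots,y_l=y$ be the points of the path. We assume $a_1=t$, the other case being symmetric.

Given $y'$, put $F_l=\{y'\}$. Let $\widetilde F_j$ be the $A_{w_j}$-saturation of $F_j$, and let $F_{j-1}$ be the preimage of $\widetilde F_j$ under $a_j$. Here $t$ stands for the closed relation $e(\pi x)=\pi x'$ on $U\times G$. By $(\dagger)$ and compactness, if $y'\ne y$ is close to $y$ and $j\ge1$, then $\widetilde F_j$ is close to $y_j$ and misses it. Put $x^0=(z)$ and $x^j=(y_j,z)$. We prove by induction on $j$:
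\begin{itemize}
\item[$(*_j)$] For all neighborhoods $E$ of $y$ and $O$ of $x^j$, some $y'\in E$ named in $S$ satisfies $\rho^{-1}[F_j]\subseteq O$.
\end{itemize}
The lemma is $(*_l)$. The step from $j-1$ to $j$ is Lemma~\ref{step}, applied to the node $\rho^{-1}(y_j)$ and the pairs $(\rho^{-1}[F_j],\rho^{-1}[F_{j-1}])$, where $y'\in E$ is named in $S$. This family is defined from parameters in $V[e]$.

In $(*_0)$ we may take $E,O\in B$, so it is a statement about $e$ with old parameters. Suppose a condition $q$ in the generic filter forces its failure. Let $p\in S_n(\bar U)$. Refining $q$, we may assume that the cell $W$ containing $p$ is small and standard of index $n$, and that no other edge of the path lies over it. Choose a $W$-companion $y'\in E$ named in $S$, so close to $y$ that computing $F_{l-1},\dots,F_1$ uses $e$ only outside $W$, and
$$\Phi:=\pi[G\cap\widetilde F_1]\subseteq e[W]\setminus\{e(p)\}.$$
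Note that $F_0=U\cap\pi^{-1}[e^{-1}[\Phi]]$.

If $y'$ is sourced, put $p'=p_{y'}$; otherwise put $p'=p$. Then $e(p')\notin\Phi$. Indeed, suppose $y'$ is sourced and $e(p')\in\Phi$. Starting from the head over $e(p')$, follow the definition of the sets $F_j$ upwards. By $(\dagger)$, the point reached at step $j$ has a one-point $A_{w_j}$-fibre, so it belongs to $F_j$ itself. We obtain a path with word $w_y$ from $P(y')$ to $y'$. By $(\dagger)$, the words $w_y$ and $w_{y'}$ have the same last letter, a contradiction.

Apply Remark~\ref{rem}(c) to $\cl S_n(U)$ and $z$. It gives a clopen $T_0\subseteq W$ which meets $S_n$, misses $\{p,p'\}\cup e^{-1}[\Phi]$, and satisfies $U\cap\pi^{-1}[T_0]\subseteq O$. Choose a clopen $T_1\subseteq T_0$ such that $T_1$ and $T_0\setminus T_1$ both meet $S_n$. Choose a clopen $T\subseteq W\setminus\{p,p'\}$ containing $T_0\cup e^{-1}[\Phi]$. Then $(T,e[T])$ is a cell of a condition below $q$ in the generic filter.

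Keep $e$ outside $T$, and in a further extension redefine it on $T$ generically, below the two cells
$$(T_1,\ e[T\setminus T_1]),\qquad(T\setminus T_1,\ e[T_1]).$$
The resulting map $e'$ is $V$-generic through $q$. The paths of $y$ and $y'$ and the set $\Phi$ are unchanged, while $(e')^{-1}[\Phi]\subseteq T_1$. So $(*_0)$ holds for $e'$, contrary to the choice of $q$.
\end{proof}

\begin{lemma}\label{dense}
For every old closed $H\subseteq X$, the points $(z)$ with $z\in H$ old are dense in $\rho^{-1}[H]$.
\end{lemma}
\begin{proof}
Let $O$ be an open set containing a point $x\in\rho^{-1}[H]$. If $x$ is infinite, the closed sets $[s,P(s)]$ given by its stems decrease to $\{x\}$, so one of them lies in $O$. Thus we may assume that $x=s\cat z$ is finite. Since $z$ is not altered, we may move it slightly within $P(s)$, or within $H$ if $s=\emptyset$, and assume that it is old.

If $s=s'\cat y$, let $S$ be the set of old points of $P(s')$, or of $H$ if $s'=\emptyset$. These accumulate at the new point $y$. Lemma~\ref{companion}, transported by $w_{s'}$, gives $z'\in S$ with $s'\cat z'\in O$. Repeating this, we reach the empty stem.
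\end{proof}

\begin{lemma}\label{propL}
The space $Y$ has property {\rm(L)}.
\end{lemma}
\begin{proof}
By Lemma~\ref{preserve}, $X$ has (L). Let $M$ contain the whole construction. An $M$-fibre with more than one point is a node $N=[s,N_i]$ whose index is not in $M$. We show by induction on $\|s\|$ that $N\subseteq\acc(\C\cap M)$ for every $\C\in M$ approaching $N$. By Lemma~\ref{dense}, it suffices to consider $x=s\cat z$ with $z\in N_i$ old. If $s\ne\emptyset$, let $a$ be the last letter of $w_s$.

\medskip\noindent{\bf Case 0.} $s=\emptyset$.

\medskip\noindent
By Lemma~\ref{nodes}, $N_i$ is an $M$-fibre of $X$. Remark~\ref{rem}(b) gives $z\in\acc((\C{\uparrow}B)\cap M)$. As $z$ is not altered, $x\in\acc(\C\cap M)$.

\medskip\noindent{\bf Case 1.} $a\in M$.

\medskip\noindent
Then $N^-=a^{-1}[N]$ is an $M$-fibre. We apply Lemma~\ref{step} to the pairs $(C,a^{-1}[C])$, where $C\in\C\cap M$ misses $N$.

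To check (a), let $E\in B^+\cap M$ contain $N$, and let $O$ be a neighborhood of $a^{-1}(x)$. We may assume that $a^{-1}[C]\ne\emptyset$ for all our pairs with $C\subseteq E$. Let $\C'\in M$ consist of the nonempty clopen sets containing $a^{-1}[C]$ for some $C\in\C$ with $C\subseteq E$. It approaches $N^-$. By induction, some member of $\C'\cap M$ lies in $O\setminus N^-$. A witness $C$ can be chosen in $M$, and it misses $N$.

The indices $\nu$ in (b) are not in $M$, since $b_\nu$ splits $N$. The family $\C\cap M$, and the sequences of terms defining the generators in $M$, are coded in $V[e][c_\mu:\mu\in M]$. So our set of pairs is independent of $c_\nu$. Also $\delta(\nu)\ge M\cap\omega_1$, hence $B\cap M\subseteq A_\nu$. An isolated point $d$ of the range of $a$ belongs to $M$ and is not altered. So if $d\notin C$, a member of $B\cap M$ separates $d$ from $C$. Thus $C^\nu=a^{-1}[C]$, and (b) holds.

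\medskip\noindent{\bf Case 2.} $a\notin M$.

\medskip\noindent
Let $y$ be the first entry of $s$. No index whose stem begins with $y$ belongs to $M$. By Lemma~\ref{nodes}, $N=\rho^{-1}(y)$. By Lemma~\ref{dense} we may take $x=(y,z)$ with $z\in P(y)$ old. Since $\C$ approaches $N$, the point $y$ belongs to the $G_\delta$ set
$$H=\acc(\C{\uparrow}B)=\acc\bigl((\C{\uparrow}B)\cap M\bigr).$$
As $H$ depends only on $e$ and the Cohen reals in $M$, this is forced by a condition $q\in M$ in the generic filter. Let $S\in M$ be the old set of names which $q$ forces to name points of $H$.

Fix a small $W$. Consider the sourced points named in $S$ whose word has the same first letter as $w_y$ and whose only $t$-edge over $W$ is the first one. This set belongs to $M$ and contains $y$. It has a countable dense subset contained in $M$. The points of that subset are $W$-companions of $y$, because their last letters belong to $M$. By Lemma~\ref{companion}, every neighborhood of $x$ contains $\rho^{-1}(y')$ for some $y'\in H\setminus\{y\}$. Therefore it contains a member of $\C\cap M$ missing $x$.
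\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Only sourced points are altered, and they are soft and new. This gives (E1) and (E3), and shows that old words keep their fixed points and gain none. Lemma~\ref{dense} gives (E2). It also gives (S1), since $[s,N_i]$ is homeomorphic to $\rho^{-1}[N_i]$. In view of Lemma~\ref{propL}, only (S3) remains.

By conjugation, it suffices to count the fixed points $x$ of a cyclically reduced word $w$ involving $t$. Project the closed path of $x$ to $X$. If it has no collapsing edge, then by Lemma~\ref{trees}(a) it has no regular edge either. So all its $t$-steps join isolated points of $U$ and $G$, and Lemma~\ref{graph}(b) leaves finitely many possibilities.

Otherwise, after rotating and possibly inverting $w$, the path starts as in $(\dagger)$. Then $w=w_s$ for a stem $s$, and $x=s\cat x$. So $x$ is infinite and periodic. It is soft, being a non-isolated intersection of $G_\delta$ sets $[s',P(s')]$. It is determined by $w$ and the old point $p=\pi(x_0)$. By $(\dagger)$, $x_0$ has a new image in the Stone space of $A_w$, so $A_w$ splits $\pi^{-1}(p)$. By Lemma~\ref{nodes}, $\pi^{-1}(p)=N_i$ for some $i\in M_w$. This leaves countably many possibilities.

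Finally we examine stabilizers. A finite sequence is in the orbit of a one-term sequence $(z)$. Suppose it is soft and fixed by a nontrivial word. By the above, this word is conjugate to an old one, so we may take $z$ old. By $(\dagger)$, no word involving $t$ fixes $(z)$, and the stabilizer is the old one. An infinite sequence $x$ determines the infinite reduced word $w_{x_0}w_{x_1}\cdots$, equivariantly. So its stabilizer fixes an end of the free group, and is cyclic.
\end{proof}

\section{A non-scattered CO space}

We now combine the two steps.

\begin{theorem}\label{main}
Assume GCH. In some ccc extension, $2^{\aleph_0}=\aleph_2$ and there is a compact zero-dimensional space $X$ such that:
\begin{enumerate}
\item[\rm(1)] $X$ is a non-scattered CO space of cardinality $\aleph_2$.
\item[\rm(2)] $X$ is hereditarily separable and has no nontrivial convergent sequences.
\item[\rm(3)] Two closed subsets of $X$ are homeomorphic if and only if they have the same type and the same number of isolated points.
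\end{enumerate}
In particular, $X$ has countably many closed subsets up to homeomorphism, and all its nonempty perfect subsets are homeomorphic.
\end{theorem}

We build a finite support iteration of length $\omega_2$, with intermediate models $V_\xi$ and systems on spaces $X_\xi\in V_\xi$. Let $B^\xi$ be the clopen algebra of $X_\xi$. Start with the metrizable space $X_0$, the empty tower and no letters. At limits take the unions of the algebras and of the towers, with the induced letters.

If $\xi$ is even, in particular if it is a limit, obtain $X_{\xi+1}$ from Theorem~\ref{split}. If $\xi$ is odd, a bookkeeping function provides $\eta\le\xi$ and a closed subset of $X_\eta$ coded in $V_\eta$. If this set is firm and ample, of type $I$, apply Theorem~\ref{embed} to its preimage and to the preimage of $U_I$. Otherwise do nothing. For $\xi<\omega_2$ the system is small, and $V_\xi$ satisfies CH and $2^{\aleph_1}=\aleph_2$. So the bookkeeping can list all these sets. The next lemma, proved along with the recursion, justifies the limit steps.

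\begin{lemma}\label{limit}
For every limit $\lambda\le\omega_2$ we obtain a system on $X_\lambda$, and each projection $X_\lambda\to X_\eta$ satisfies {\rm(E1)} and {\rm(E2)} over $V_\eta$. If $\cf\lambda>\omega$, then in $V_\lambda$ every set $\acc\C\subseteq X_\lambda$ is perfect.
\end{lemma}
\begin{proof}
Conditions (E1) and (E2) pass to compositions. They pass to limits because every clopen set comes from an earlier stage. They imply (S1) and the firmness of the ranges of the letters.

A fixed point of a word $w\ne1$ is a thread of fixed points at the earlier stages. Only finitely many cyclic subgroups of a free group contain $w$. So by (E3) the thread is altered a bounded number of times, with finitely many choices each time. Hence the fixed points of $w$ undergo only countably many alterations in all, and soft ones stay soft. Two words fixing the same soft point do so at an earlier stage, so they commute. This proves (S3). Together with Theorem~\ref{split}(b), applied to a cyclically reduced conjugate, it also gives:
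\begin{itemize}
\item[$(*)$] If $\cf\lambda>\omega$, then a word $w\ne1$ has no soft fixed points at any sufficiently late stage below $\lambda$.
\end{itemize}

To prove (L), let $M$ be the extension of a ground model submodel containing a name for $\C$. Put $\delta=\sup(M\cap\lambda)$ and $\C_0=\C\cap M$. Then $\C_0\subseteq B^\delta$ and $\C_0\in V_\delta$. Let $K$ be $\acc\C_0$, computed in $X_\delta$.

We claim that $K$ is the union of the $M$-fibres of $X_\delta$ approached by $\C$. One inclusion is clear. Let $N$ be approached, and let $O\in B^\eta$ meet $N$, where $\eta\in M\cap\lambda$. Let $N^*$ be the $(B^\eta\cap M)$-fibre containing $N$. If $B^\eta$ does not split $N^*$, then $O$ is a neighborhood of $N$, so it contains a member of $\C_0$ missing $N$. Otherwise Lemma~\ref{nodes} shows that $N^*$ is a node with index outside $M$, and that $N^*=N$. By Lemma~\ref{preserve}, $X_\eta$ has (L) in $V_\lambda$. Remark~\ref{rem}(b) now gives the same conclusion. This proves the claim. If $\cf\lambda=\omega$, then $\delta=\lambda$ and (L) follows.

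Assume $\cf\lambda>\omega$, and suppose $y$ is isolated in $K$. Nodes are crowded, so the $M$-fibre of $y$ is $\{y\}$. Thus $y$ is soft, and some neighborhood $E\in M$ of $y$ meets no other approached fibre. By Lemma~\ref{reflect} and elementarity, $E\cap\acc\C$ consists of a single point $x\in X_\lambda\cap M$, which lies above $y$.

A word $w$ fixing $y$ also fixes the soft point $x_\eta$, the projection of $x$, for some $\eta\in M\cap\lambda$. The stabilizer of $x_\eta$ is countable and belongs to $M$, so $w\in M$. By $(*)$ and elementarity, $w=1$. Hence Theorem~\ref{split}(a), used at stage $\delta$, produces a Cantor set above $y$ inside $\acc\C_0$. By (E2), its whole preimage in $X_\lambda$ lies in $E\cap\acc\C$. This is a contradiction.

So $K$ is perfect. By (E2), its preimage in $X_\lambda$ is perfect and contained in $\acc\C_0$. By Lemma~\ref{reflect}, this preimage equals $\acc\C$, and (L) holds.
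\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $\lambda\le\omega_2$ have uncountable cofinality, and work in $V_\lambda$. By Lemma~\ref{limit}, the derivative of every closed subset of $X_\lambda$ is a perfect $G_\delta$ set. So $X_\lambda$ has no nontrivial convergent sequences and no soft points. Thus all its closed subsets are firm, and a closed subset of $\der{X_\lambda}$ is perfect if and only if it is $G_\delta$.

Every closed $H\subseteq X_\lambda$ is also rich. Indeed, $K_1=\der H$ and $K_2=\der{\cl S_0}$ are $G_\delta$. If $n\ge1$ and $K_n,K_{n+1}$ are $G_\delta$, then $S_n$ is crowded, so $\cl S_n$ and $K_{n+2}$ are $G_\delta$. Finally, $S_\omega$ is $G_\delta$, hence perfect.

Put $X=X_{\omega_2}$. Statement (2) follows from the above and Remark~\ref{rem}(c). Also $\der X$ is nonempty and perfect, so $X$ is not scattered.

The projections of a point $x\in X$ are altered only at a bounded set of stages. For if they are altered along an increasing $\omega_1$-sequence with supremum $\zeta$, then $x_\zeta$ is not $G_\delta$, and by (E1) it is never altered again. Thus $|X|\le2^{\aleph_1}=\aleph_2$. Equality holds because $X$ maps onto $X_0$ and $2^{\aleph_0}=\aleph_2$.

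Let $G\subseteq X$ be ample, of type $I$. Its derivative is $G_\delta$, and it has countably many isolated points. By the previous paragraph, $G$ is the full preimage of a closed set $G_\eta\subseteq X_\eta$ for some $\eta<\omega_2$. This set is coded by a subset of $\omega_1$. Increasing $\eta$, we may assume that it is coded in $V_\eta$ and that $\cf\eta=\omega_1$. Then $G_\eta$ is firm and rich, so by (E2) it is ample of type $I$. At some later stage the bookkeeping treats it. The map added there lifts to a homeomorphism from the preimage of $U_I$ in $X$, which is clopen, onto $G$.

A closed set which is not ample is the sum of a finite set and a possibly empty perfect set. The preimage of $U_{\{1\}}$ is clopen and perfect, and $X$ has infinitely many isolated points. So such a set is also homeomorphic to a clopen one. In all cases the clopen copy depends only on the type and the number of isolated points. This proves (1) and (3).
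\end{proof}

\begin{corollary}
It is consistent with ZFC that there is a non-superatomic Boolean algebra $B$ such that every homomorphic image of $B$ is isomorphic to a factor $B{\restriction}b$. Moreover, $B$ has countably many homomorphic images up to isomorphism, and all its nontrivial atomless images are isomorphic.
\end{corollary}
\begin{proof}
Take the clopen algebra of the space in Theorem~\ref{main}. Under Stone duality, its homomorphic images correspond to closed sets and its factors to clopen sets.
\end{proof}

\end{document}
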